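\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{rem}{\paragraph{Remark}}{\par\vspace{1em}}
\newenvironment{dem}{\paragraph{Proof}}{\qed\par\vspace{1em}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OF}{\mathcal{O}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathbf{d}}
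\newcommand{\nn}{\mathbf{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\newcommand{\eord}{e_{\mathrm{ord}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spl}{sp}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of the $p$-adic Gross-Zagier Formula\\
on Shimura Curves over Totally Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We give a short proof of the $p$-adic Gross-Zagier formula over a totally
real field, with the hypotheses and the constant of L.~Ma's theorem.

The proof uses no generating series of heights. We pair two Hecke translates
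of the Heegner divisor that have different conductors at an auxiliary split
prime. At the non-split places the local heights are elementary orbital
integrals, and their sum converges to the derivative of the $p$-adic $L$
function. At the split places, including those dividing $p$ or the level, the
local heights tend to zero because one of the two divisors is a trace from a
large ring class field.

\section*{R\'esum\'e}

Nous donnons une d\'emonstration courte de la formule de Gross-Zagier
$p$-adique sur un corps totalement r\'eel, sous la forme \'enonc\'ee par
L.~Ma. Le noyau g\'eom\'etrique y est remplac\'e par l'accouplement de deux
diviseurs CM de conducteurs diff\'erents.

\tableofcontents

\section{Introduction}

Gross and Zagier \cite{GZ} computed the N\'eron-Tate height of a Heegner
point in terms of the derivative of a Rankin-Selberg $L$ function.
Perrin-Riou \cite{PR} found the $p$-adic counterpart at an ordinary prime,
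and Nekov\'a\v r \cite{Ne95} carried it to higher weight. Over totally real
fields the complex formula is due to S.~Zhang \cite{Zh1,Zh2}. The $p$-adic
one was obtained independently by Ma \cite{Ma} and Disegni \cite{Di15}, and
later in much greater generality by Disegni \cite{Di17,Di23}. Our purpose is
to give a simpler proof of the main theorem of \cite{Ma}.

Let $p$ be an odd prime, and fix embeddings of $\overline\Q$ in $\C$ and in
$\overline\Q_p$. Let $F\neq\Q$ be a totally real field of degree $n$, with
ring of integers $\OF$, and let $\PP_1,\dots,\PP_l$ be its primes above $p$.
Write $|I|$ for the absolute norm of an ideal $I$. Let $f$ be a Hilbert
newform over $F$ of parallel weight $2$, trivial central character and level
$N$ prime to $p$. We suppose $f$ ordinary at $p$, and denote by $\alpha_i$
the unit root of $X^2-a(\PP_i,f)X+|\PP_i|$.

Let $E/F$ be a totally imaginary quadratic extension, with discriminant $D$
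and quadratic character $\epsilon$. As in \cite{Ma}, we assume:
\begin{equation}\label{hyp}
\text{every prime dividing $2Np$ splits in $E$, and }\epsilon(N)=(-1)^{n-1}.
\end{equation}
Let $L_p$ be the $p$-adic Rankin-Selberg $L$ function of $f$ over $E$,
normalized as in \cite{Ma} (see subsection \ref{defL}). Let $\xi_E$ be the
$p$-adic cyclotomic character of $E$, and put
$L'_{p,\xi_E}(1)=\frac{d}{ds}L_p(\xi_E^s)|_{s=0}$.

By \eqref{hyp}, $n$ is odd and $\epsilon_v(N)=1$ for all finite $v$. The
relevant quaternion algebra $B/F$ is therefore the one ramified exactly at
the infinite places other than a fixed one. Embed $E$ in $B$, let $R$ be an
order of discriminant $N$ containing $\OF_E$, and let $X/F$ be the Shimura
curve with
$$
X(\C)=B^\times\backslash\mathcal H^\pm\times\wh B^\times/
\wh F^\times\wh R^\times .
$$
Let $z_0$ be the fixed point of $E^\times$ in the upper half plane. The
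Heegner point $x=[z_0,1]$ is defined over the ring class field $H$ of
conductor $1$. (Any other CM point of conductor $1$ takes this form after a
change of $R$.) Put
$$
Z=\frac1u\sum_{\sigma\in\Gal(H/E)}x^\sigma,\qquad
u=[\OF_E^\times:\OF^\times].
$$
Subtracting on each geometric component the multiple of the Hodge class $\xi$
of the same degree, we get a class $z\in\Jac(X)(E)\otimes\Q$. Let $z_f$ be
its $f$-isotypic part, and let $\langle\cdot,\cdot\rangle$ be the cyclotomic
$p$-adic height pairing over $E$ (see subsection \ref{heights}).

\begin{thm}[{\cite[Theorem 1.1]{Ma}}]\label{main}
Under these hypotheses,
$$
L'_{p,\xi_E}(1)=\left(\prod_i\frac{(\alpha_i-1)^3}
{(\alpha_i+1)(\alpha_i^2-|\PP_i|)}\right)\langle z_f,z_f\rangle .
$$
\end{thm}

We prove this by pairing two divisors of degree zero,
$$
Y=h_1Z\qquad\text{and}\qquad Y_m=h_2\Delta_mZ .
$$
Here $h_1$ and $h_2$ are Hecke operators at split primes whose product is the
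projector onto $f$, and $\Delta_m$ is a product of third differences of the
sequences $k\mapsto\T(\PP_i^k)$. The points of $Y$ have conductor divisible
by an auxiliary prime $Q$, and those of $Y_m$ do not. We show that, as
$m\to\infty$,
\begin{align}
\langle Y,Y_m\rangle&\longrightarrow
\prod_i\frac{\alpha_i^2(\alpha_i-1)^3}{\alpha_i^2-|\PP_i|}\cdot
\langle z_f,z_f\rangle,\tag{A}\label{A}\\
\sum_{w\text{ non-split}}\langle Y,Y_m\rangle_w&\longrightarrow
\prod_i\alpha_i^2(\alpha_i+1)\cdot L'_{p,\xi_E}(1),\tag{B}\label{B}\\
\sum_{w\text{ split}}\langle Y,Y_m\rangle_w&\longrightarrow0.\tag{C}\label{C}
\end{align}
The sums are over finite places of $E$. Since $\alpha_i\neq-1$, the theorem
follows.

The proofs in \cite{Ma,Di15,Di17} compare an analytic kernel with a geometric
one, and take the heights away from $p$ from the proof of the complex formula
in \cite{Zh1} or \cite{YZZ}. Here the following steps disappear.
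\begin{itemize}
\item There is no geometric kernel. So we need neither its modularity nor a
quotient of the space of $q$-expansions.
\item No self-intersection, no local term involving the Hodge class and no
quasi-canonical lifting occurs. This is why the heights away from $p$ can be
computed directly, in section \ref{nonsplit}.
\item Nothing is needed about the reduction of $X$ at primes dividing $N$.
\item At $p$, the Kummer map of a semi-abelian scheme replaces the
crystalline comparison theorem for relative cohomology used in \cite{Ma}.
\item The analytic part uses only classical modular forms, and its one local
computation is a quadratic Gauss sum.
\end{itemize}
We take for granted the definitions of the two sides, standard facts on
Hilbert modular forms and their Galois representations, and the local theory
of \cite[\S3]{BK}. The one further input is the description of CM points at a
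prime of good reduction, stated as Proposition \ref{reduction}, on which the
proofs just mentioned also rest.

Several ideas are borrowed. Matching Fourier coefficients with local heights
goes back to \cite{GZ}, and removing the heights at $p$ by a trace relation
to \cite{PR}. Our bound on denominators at $p$ follows \cite{Ne95}, as
repaired in \cite{Sh,Ma}; its link with intersection numbers at $p$ is in
\cite{Di17}. The use of orbital integrals comes from \cite{Ja,Zh2}, and that
of auxiliary places to avoid degenerate terms from \cite{YZZ}. Isolating a
form by Hecke operators at split primes is a familiar device in relative
trace formulas. Closest in spirit is the $p$-adic relative trace formula of
Disegni and W.~Zhang \cite{DZ} for unitary groups, which also does without
generating series. What we add is the choice of $Y$ and $Y_m$, which makes
every local comparison exact and elementary at the newform level.

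\begin{rem}
We do not treat levels divisible by inert primes, which \eqref{hyp} excludes;
for these see \cite{Di15,Di17}. Over $\Q$, and under a big image hypothesis,
B\"uy\"ukboduk and Neamti \cite{BN} have given a quite different proof, based
on Beilinson-Flach elements and the Bertolini-Darmon-Prasanna formula. For
the application of the theorem to elliptic curves, see
\cite[Corollary 1.2]{Ma}.
\end{rem}

\paragraph{Notations and conventions}
The letters $v$ and $w$ denote finite places of $F$ and $E$, with
uniformizers $\pi_v$ and $\pi_w$. We put $\PP=\prod_i\PP_i$ and
$t_+=\max(t,0)$. The different of $F$ is $d_F$, and $\psi$ is the standard
additive character of $\A/F$. The field $L\subset\overline\Q_p$ is a finite
extension of $\Q_p$ containing the $\alpha_i$ and all Hecke eigenvalues in
weight $2$ and level $N\PP$.

Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension of $F$,
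viewed as a quotient of $\A^\times/F^\times$. Let $\ell:\Gamma\to\Q_p$ be the
logarithm of the cyclotomic character, and $\ell_w:E_w^\times\to\Q_p$ the
local components of $\ell\circ\N_{E/F}$. An ideal $I$ prime to $p$ has a
class $[I]\in\Gamma$, with $[v]$ the image of $\pi_v$. We write $\ell(v)$ for
$\ell([v])$, and similarly for characters.

By \eqref{hyp}, $D$ is prime to $2Np$, hence squarefree. Moreover $D\neq\OF$,
because $1=\epsilon(-1)=(-1)^n\prod_{v\mid D}\epsilon_v(-1)$ and $n$ is odd.

An integral ideal is \textbf{admissible} if its prime factors split in $E$
and do not divide $N$. Let $\TT$ be the polynomial algebra over $L$ in the
Hecke operators $\T(P)$, for $P$ an admissible prime. The $\T(I)$ with $I$
admissible form a basis of it. They are multiplicative in $I$, and
\begin{equation}\label{rec}
\T(P^{k+1})=\T(P)\T(P^k)-|P|\,\T(P^{k-1})\quad(k\geq0),\qquad\T(P^{-1})=0 .
\end{equation}
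We use the standard bound $|a(P,f)|<|P|+1$ for $P\nmid N$. It gives in
particular $\alpha_i\neq-1$.

\bigskip
\centerline{\Large Part I. Analytic part}

\section{The $p$-adic $L$ function}

\subsection{Definition on the cyclotomic line}\label{defL}

Put $\dd(y)=\mat y001$ and $\nn(x)=\mat1x01$. The coefficients $a(I,g)$ of a
holomorphic form $g$ of parallel weight $\kappa$ for $K_1(M)$ are defined
through its Whittaker function:
$$
W_g(\dd(y))=|y|^{\kappa/2}e^{-2\pi\tr y_\infty}\,a(y_fd_F,g)
\qquad(y\in\A^\times,\ y_\infty>0).
$$
Let $\M_2(M)$ be the space of forms of weight $2$, level $K_0(M)$ and trivial
central character, with coefficients in $\overline\Q_p$. We have the usual
operators $\V_M$ and, in levels divisible by $\PP$, the operators $\U(M)$ for
$M\mid p^\infty$:
$$
a(I,\V_Mg)=a(I/M,g),\qquad a(I,\U(M)g)=a(IM,g).
$$

Hida's projector $\eord=\lim_m\U(p^{m!})$ maps each $\M_2(Np^r)$ into
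$\M_2(N\PP)$. Let $e_f$ be the Hecke-equivariant projector of $\M_2(N\PP)$
onto the span $\M_f$ of the forms $\V_Mf$, $M\mid\PP$. The ordinary part of
$\M_f$ is a line, on which $\U(M)$ acts by
$\alpha(M)=\prod_i\alpha_i^{\val_{\PP_i}(M)}$. Put
$$
l_f(g)=a(\OF,e_f\eord g).
$$

For a finite order character $\nu$ of $\Gamma$, let $\Theta_\nu$ and
$\mathcal E_\nu$ be the weight one forms with
$$
a(I,\Theta_\nu)=\one_{(I,p)=1}\,\nu(I)\sum_{J\mid I}\epsilon(J),\qquad
a(I,\mathcal E_\nu)=\sum_{J\mid I/N,\ (J,p)=1}\epsilon(J)\nu(J)^{-2},
$$
where $\epsilon(J)=0$ if $(J,D)\neq1$. They are obtained from the Eisenstein
newforms of the pairs of characters $(\nu,\nu\epsilon)$ and
$(1,\nu^{-2}\epsilon)$ by operators at the primes dividing $Np$. In
particular their Whittaker functions are products of local ones, and the
factors at $v\mid D$ are newvectors. For $r$ large their product lies in
$\M_2(NDp^r)$. The \textbf{analytic kernel} is its trace to level $Np^r$:
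$$
\KK_\nu(g)=\sum_{k\in K_0(Np^r)/K_0(NDp^r)}(\Theta_\nu\mathcal E_\nu)(gk).
$$

By its construction \cite[\S6.3]{Ma}, the function
$\nu\mapsto L_p(\nu\circ\N_{E/F})$ is a quotient of Iwasawa functions on
$\Gamma$, and for $\nu$ of finite order
\begin{equation}\label{interp}
L_p(\nu\circ\N_{E/F})=l_f(\KK_\nu).
\end{equation}
This determines it, and we use nothing else about $L_p$.

\subsection{Two Hecke operators}

\begin{lem}\label{choice}
\begin{enumerate}
\item There are infinitely many admissible primes $Q$, trivial in the narrow
class group, with $a(Q,f)\neq1$.
\item For any prime $Q$ there is an element $e\in\TT$, involving no prime
dividing $Qp$, which acts on $\M_2(N\PP)$ as $e_f$.
\end{enumerate}
\end{lem}

\begin{dem}
An eigenform $g\in\M_2(N\PP)$ has a semisimple two-dimensional $p$-adic
Galois representation $\rho_g$, unramified outside $Np$, whose Frobenius
traces are its eigenvalues (\cite{Ta} for cusp forms).

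1. Take $Q\nmid Np$ totally split in $E$, in the narrow Hilbert class field,
and in the field cut out by a reduction of $\rho_f$. Then $a(Q,f)\equiv2$
modulo the maximal ideal.

2. Suppose that $g$ has the same eigenvalues as $f$ at the admissible primes
not dividing $Qp$. By Chebotarev's theorem, $\rho_g$ and $\rho_f$ have the
same character on $\Gal(\overline\Q/E)$. Inducing to $F$ gives
$\rho_g\oplus\rho_g\epsilon\simeq\rho_f\oplus\rho_f\epsilon$. Keeping only
the constituents unramified at a prime dividing $D$, we get
$\rho_g\simeq\rho_f$. By newform theory, $\M_f$ is therefore a full
generalized eigenspace for the operators in question. The projector onto such
a space is a polynomial in these operators.
\end{dem}

Fix two distinct primes $Q,Q'\nmid p$ as in part 1, and then $e$ as in part 2.
Put
\begin{equation}\label{h1h2}
h_1=(\T(Q)-1)(\T(Q)-|Q|-1),\qquad h_2=\lambda\,e\,(\T(Q')-|Q'|-1),
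\end{equation}
with $\lambda\in L^\times$ chosen so that $h_1h_2f=f$. Then $h_1h_2$ acts on
$\M_2(N\PP)$ as $e_f$. Write
$$
h_1h_2=\sum_Ic_I\T(I),
$$
a finite sum over admissible ideals prime to $p$.

\section{$q$-expansion of the analytic kernel}

\subsection{The newvector at a ramified place}

Let $v\mid D$, with residue field of order $q$. In this subsection $\psi_0$
is a character of $F_v$ of conductor $\OF_v$, and $\omega=\mat0110$. The
Gauss sum
$\mathfrak g=\sum_{x\in\pi_v^{-1}\OF_v^\times/\OF_v}\epsilon_v(x)\psi_0(-x)$
satisfies $\mathfrak g^2=\epsilon_v(-1)q$.

\begin{lem}\label{newvector}
Let $\mu$ and $\eta$ be unramified unitary characters of $F_v^\times$. Let
$W$ be the $\psi_0$-Whittaker newvector of the principal series
$\pi(\mu,\mu\eta\epsilon_v)$, with $W(1)=1$. Then
\begin{align*}
W(\dd(y))&=|y|^{1/2}\mu(y)\,\one_{\val y\geq0},\\
W(\dd(y)\omega)&=|y|^{1/2}\mu(y)\,\mathfrak g^{-1}\epsilon_v(y)\,
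\eta(\pi_vy)\,\one_{\val y\geq-1}.
\end{align*}
\end{lem}

\begin{dem}
In the induced model the newvector $\phi$, with $\phi(1)=1$, is supported on
the product of the Borel subgroup and $K_0(v)$. Up to a constant,
$$
W(\dd(y)k)=|y|^{1/2}(\mu\eta\epsilon_v)(y)
\int_{F_v}\phi(\omega\nn(x)k)\,\psi_0(-xy)\,dx,
$$
the integral being summed according to the valuation of $x$. We have
$\phi(\omega\nn(x)\omega)=\one_{\val x\geq1}$, so for $k=\omega$ the integral
is $q^{-1}\one_{\val y\geq-1}$. From
$\omega\nn(x)=\mat{-1/x}10x\mat10{1/x}1$ we get
$\phi(\omega\nn(x))=(\eta\epsilon_v)(x)|x|^{-1}\one_{\val x<0}$. So for $k=1$
only $\val(xy)=-1$ contributes, and the integral is
$q^{-1}\mathfrak g\,\epsilon_v(y)\eta(\pi_vy)^{-1}\one_{\val y\geq0}$. Now
divide by the value at $y=1$, $k=1$.
\end{dem}

\subsection{The coefficients}

Let $\BB$ be the set of $\beta\in F$ such that $\beta$ and $1-\beta$ are
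totally positive. For $\beta\in\BB$ and $I$ admissible, put
$$
a_v=\val_v((1-\beta)I),\qquad b_v=\val_v(\beta I/N).
$$
For $v\nmid NI$, and in particular for $v$ non-split, we have
\begin{equation}\label{dich}
\min(a_v,b_v)=0\qquad\text{or}\qquad a_v=b_v<0 .
\end{equation}
Define polynomials $\Pi_v(t)\in\Z[t]$, depending on $\beta$ and $I$, by
$$
\Pi_v(t)=
\begin{cases}
\displaystyle\sum_{i=0}^{a_v}\epsilon(v)^i\cdot
\sum_{j=0}^{b_v}(\epsilon(v)t)^j,&v\nmid D,\\[3ex]
\one_{a_v,b_v\geq0}+\epsilon_v(\beta(\beta-1))\,t^{b_v+1}\,
\one_{a_v,b_v\geq-1},&v\mid D.
\end{cases}
$$
Empty sums are zero. For $I$ admissible and divisible by $p$, put
$$
\mu_I=\sum_{\substack{\beta\in\BB\\a_v=0\text{ for all }v\mid p}}
[(1-\beta)I]\prod_{v\nmid p}\Pi_v([v]^{-2})\ \in\Z[\Gamma].
$$
The sum is finite, since only $\beta\in\BB\cap(ID)^{-1}$ contribute. We
regard $\mu_I$ as a measure on $\Gamma$.

\begin{prop}\label{qexp}
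For such $I$ we have $a(I,\KK_\nu)=\int_\Gamma\nu\,d\mu_I$.
\end{prop}

\begin{dem}
Take $y$ with $y_\infty>0$ and $y_fd_F=I$, and let $g=\dd(y)k$ with
$k\in\prod_{v\mid D}\GL(\OF_v)$. The operator $\U(p)$ kills $\Theta_\nu$ and
commutes with translation by $k$. So the constant term and the Whittaker
function of $\Theta_\nu$ both vanish at $g$, and
$$
W_{\Theta_\nu\mathcal E_\nu}(g)=\sum_{\beta\in\BB}
W_{\Theta_\nu}(\dd(1-\beta)g)\,W_{\mathcal E_\nu}(\dd(\beta)g).
$$
The term of index $\beta$ vanishes unless $a_v=0$ for all $v\mid p$. In that
case $b_v=0$ too, because $p\mid I$. Sum this term over $k$ and remove the
factor $|y|e^{-2\pi\tr y_\infty}\nu((1-\beta)I)$. What remains is a product
over $v\nmid p$, and for $v\nmid D$ its factor is $\Pi_v(\nu(v)^{-2})$ by the
definition of the two forms.

For $v\mid D$ apply Lemma \ref{newvector} with $(\mu,\eta)=(\nu_v,1)$ and
$(1,\nu_v^{-2})$. Passing from $\psi_v$ to $\psi_0$ multiplies $y_v$ by a
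generator of $d_F$. The cosets are represented by $1$ and by the
$\nn(x)\omega$ with $x\in\OF_v/\pi_v$. The identity contributes
$\one_{a_v,b_v\geq0}$. Since
$\psi_v((1-\beta)y_vx)\psi_v(\beta y_vx)=\psi_v(y_vx)=1$, the other $q$
cosets contribute equally, for a total of
$$
q\,\mathfrak g^{-2}\epsilon_v(\beta(1-\beta))\,\nu(v)^{-2(b_v+1)}\,
\one_{a_v,b_v\geq-1}.
$$
As $q\,\mathfrak g^{-2}=\epsilon_v(-1)$, the factor is again
$\Pi_v(\nu(v)^{-2})$.
\end{dem}

\subsection{The central derivative}

For $\beta\in\BB$ let $\Sigma(\beta)$ be the set of finite places with
$\epsilon_v(\beta(\beta-1))=-1$. These places are non-split. There is at
least one, because $\beta(\beta-1)$ is totally negative and $n$ is odd.

We claim that $\Pi_v(1)=0$ for $v\in\Sigma(\beta)$. If $v$ is inert, one of
$a_v$, $b_v$ is odd, and the claim is clear. If $v$ is ramified and $b_v<0$,
then $\beta(\beta-1)=\beta^2(1-\beta^{-1})$ is a square in $F_v$, which is
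excluded. So $a_v,b_v\geq0$ and $\Pi_v(t)=1-t^{b_v+1}$.

Define
\begin{equation}\label{cbeta}
c(\beta,I)=-2\,\ell(v_0)\,\Pi'_{v_0}(1)\prod_{v\nmid p,\ v\neq v_0}\Pi_v(1)
\qquad\text{if }\Sigma(\beta)=\{v_0\},
\end{equation}
and $c(\beta,I)=0$ if $\#\Sigma(\beta)>1$. This depends on $I$ only through
its prime-to-$p$ part. By the Leibniz rule,
\begin{equation}\label{Phi}
\Phi(I):=\int_\Gamma\ell\,d\mu_I=
\sum_{\beta\in\BB}c(\beta,I)\prod_{v\mid p}\one_{a_v=0}.
\end{equation}

\begin{prop}\label{derivative}
For every $M\mid p^\infty$,
$$
\alpha(M)\,L'_{p,\xi_E}(1)=\lim_{m\to\infty}\sum_Ic_I\,\Phi(IMp^{m!}).
$$
\end{prop}

\begin{dem}
The measures $\mu^{(m)}=\sum_Ic_I\mu_{IMp^{m!}}$ are bounded independently of
$m$. For $\nu$ of finite order, Proposition \ref{qexp} gives
$$
\int\nu\,d\mu^{(m)}=a\bigl(\OF,\,\U(M)\,h_1h_2\,\U(p^{m!})\KK_\nu\bigr)
\longrightarrow\alpha(M)\,l_f(\KK_\nu).
$$
These characters span a dense subspace of the continuous functions on
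$\Gamma$. So the $\mu^{(m)}$ converge, on every continuous function, to a
bounded measure. By \eqref{interp} its Mellin transform is
$\nu\mapsto\alpha(M)L_p(\nu\circ\N_{E/F})$. Now integrate $\ell$.
\end{dem}

\bigskip
\centerline{\Large Part II. Geometric part}

\section{Shimura curves and Heegner points}

\subsection{CM points and CM divisors}

Put $G=B^\times/F^\times$ and $S=E^\times/F^\times$, with local versions
$G_v$, $S_v$ and finite adelic versions $\wh G$, $\wh S$. Let
$\UU\subset\wh G$ and $\wh S^0=\prod_vS_v^0\subset\wh S$ be the images of
$\wh R^\times$ and $\wh\OF_E^\times$. A superscript $v$ removes the component
at $v$. The CM points $[g]=[z_0,g]$ form the set $S\backslash\wh G/\UU$. By
Shimura's reciprocity law, $\Gal(E^{\mathrm{ab}}/E)$ acts on them through
left multiplication by $\wh S$. For $I$ admissible, we identify $\T(I)$ with
the characteristic function of the image in $\wh G$ of
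$\{r\in\wh R:\Nrd(r)\wh\OF=\wh I\}$. Then $h\in\TT$ satisfies
$h(g^{-1})=h(g)$, and acts by $h[g]=\sum_{g'\in\wh G/\UU}h(g')[gg']$.

The group $S\cap\wh S^0$ equals $\OF_E^\times/\OF^\times$. Indeed, let
$t\in E^\times$ generate an ideal coming from $F$, so that $t/\bar t$ is a
root of unity. Since $E/F$ ramifies at an odd prime, $E\neq F(\sqrt{-1})$.
So after multiplying $t$ by a root of unity we have $\bar t=\pm t$. The minus
sign would make $E=F(t)$ unramified at all odd primes. Hence $t\in F$.

Give each $S_v^0$ volume $1$, and define $E$-rational divisors
$$
Z(g)=\int_{S\backslash\wh S}[sg]\,ds .
$$
By the preceding paragraph, $Z(1)=Z$.

\subsection{The norm relation}

Let $P$ be an admissible prime, of norm $q$. Then $G_P/\UU_P$ is the set of
vertices of the Bruhat-Tits tree, and $S_P\simeq F_P^\times$ preserves an
apartment through the base vertex. The \textbf{depth} of $[g]$ at $P$ is the
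distance from $g_P$ to this apartment; it is the exponent of $P$ in the
conductor. The group $S_P$ acts transitively on the vertices of depth $k$,
with stabilizer $1+P^k$ if $k\geq1$. Hecke operators at other primes do not
change the depth at $P$. Put
$$
\CC(P^k)=\T(P^k)-2\,\T(P^{k-1})+\T(P^{k-2})\qquad(k\geq1).
$$

\begin{lem}\label{normrel}
Every point of $\CC(P^k)Z$ has depth $k$ at $P$.
\end{lem}

\begin{dem}
Let $Z_k=Z(g)$ for any $g\in G_P$ of depth $k$. Counting neighbours in the
tree gives
$$
\T(P)Z_0=2Z_0+(q-1)Z_1,\qquad\T(P)Z_k=Z_{k-1}+qZ_{k+1}\quad(k\geq1).
$$
By \eqref{rec} we have $\CC(P)=\T(P)-2$, $\CC(P^2)=\T(P)\CC(P)-(q-1)$, and
$\CC(P^{k+1})=\T(P)\CC(P^k)-q\,\CC(P^{k-1})$ for $k\geq2$. By induction,
$\CC(P^k)Z=(q-1)q^{k-1}Z_k$.
\end{dem}

\subsection{CM points at a prime of good reduction}

Let $v$ be non-split and $w$ the place above it. Let $B'$ be the totally
definite quaternion algebra whose only finite ramified place is $v$, and put
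$G'=B'^\times/F^\times$. Fix an embedding $E\subset B'$. As $v\nmid2$, the
maximal order of $B'_v$ is $\OF_{E,w}\oplus\OF_{E,w}\,j_v$, where
$j_vx=\bar xj_v$ for $x\in E_w$. Here $j_v^2$ is a uniformizer of $F_v$ if
$v$ is inert, and a unit if $v$ is ramified. Define a function $\mm$ on
$G'_v\smallsetminus S_v^0$ by
$$
\mm(x+yj_v)=1+\val_w(y)\qquad\text{if }\Nrd(x+yj_v)\in\OF_v^\times,
$$
and by $\mm=0$ on elements whose reduced norm has odd valuation.

\begin{prop}[Carayol, Gross, S.~Zhang]\label{reduction}
Let $v\nmid N$, let $w\mid v$, and extend $w$ to $E^{\mathrm{ab}}$. The curve
$X$ has a smooth projective model over $\OF_v$, with the following
properties.
\begin{enumerate}
\item If $v$ splits in $E$ and $[g]$, $[g']$ have the same reduction, then
$g'^v\in S\,g^v\,\UU^v$.
\item If $v$ does not split, there is an identification
$\wh G'^v=\wh G^v$, induced by an isomorphism of algebras that is the
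identity on $E$, such that the following holds. For $[g]\neq[g']$ with
$g_v,g'_v\in S_v$, the intersection number over the integers of the maximal
unramified extension of $E_w$ is
\begin{equation}\label{inter}
([g]\cdot[g'])_w=\sum_{\gamma\in G'}
(\mm\otimes\one_{\UU^v})(g^{-1}\gamma g').
\end{equation}
\end{enumerate}
\end{prop}

For a level that is small enough away from $v$, this is in
\cite[\S\S5.4--5.5]{Zh2} and \cite[\S\S8.2, 8.4]{YZZ}. Part 2 combines two
results. One is the uniformization of the supersingular locus by Lubin-Tate
space \cite{Ca}. The other is Gross's theorem \cite{Gr} that the canonical
lifting has endomorphism ring $\OF_{E,w}+\pi_w^{k-1}\OF_{B'_v}$ modulo
$\pi_w^k$.

The passage to $X$ is formal. Choose such a level $U'$, normal in
$\wh R^\times$. Then $X$ is the quotient of the curve of level $U'$ by the
finite group $\wh F^\times\wh R^\times/F^\times U'$, which acts generically
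freely, and the quotient of the smooth model is smooth \cite[Notes on
Chapters 8 and 10]{KM}. Part 1 descends at once. For part 2, the projection
formula sums the intersection numbers of level $U'$ over this finite group.
This turns their sum over $B'^\times/(F^\times\cap U')$ into \eqref{inter}.

\section{The two divisors}

\subsection{$p$-adic height pairing}\label{heights}

We recall the pairing of \cite{Za,Ne93}; for the case of curves see also
\cite[II.1]{Ne95}, \cite{Be} and \cite[\S4]{Di17}. ``Degree zero'' always
means degree zero on each geometric component of $X$.

Let $A=\Jac(X)$ and $V=V_p(A)\otimes L$. By the Jacquet-Langlands
correspondence \cite[Theorem 3.2.1]{Zh1}, $e$ acts on $A$ as the projector
onto the $f$-isotypic part. Thus $V=V_f\oplus V'$, with $V_f=eV$ of dimension
$2$. Let $w\mid p$ and $K=E_w$. Since $f$ is ordinary, there is an exact
sequence of representations of $\Gal(\overline K/K)$ \cite{Wi}
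$$
0\to V^+\to V_f\to V^-\to0,\qquad V^+\simeq(V^-)^*(1).
$$
Here $V^-$ is an unramified line. Its Frobenius eigenvalue $\theta$ is a Weil
number of non-zero weight, hence not a root of unity. The Hodge filtration of
$\DdR(V)$ is split by $\DdR(V^+)$ on the factor $V_f$, and in any way on the
factor $V'$.

The resulting pairing on $A(E)\otimes L$ makes the images of $e$ and $1-e$
orthogonal. For divisors $Y$, $y$ of degree zero with disjoint supports, it
is a sum of local pairings $\langle Y,y\rangle_w$. We normalize these by
$\langle Y,\dv\varphi\rangle_w=\ell_w(\varphi(Y))$, which is the sign of the
local terms in \cite[\S10.2]{Ma}. They are given as follows, with $K=E_w$.

\paragraph{Places $w\nmid p$.}
On any regular projective model of $X_K$, let $\mathcal Y$ be an extension of
$Y$, with rational coefficients, orthogonal to all components of the special
fibre. If $\bar y$ is the closure of $y$, then
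\begin{equation}\label{away}
\langle Y,y\rangle_w=(\mathcal Y\cdot\bar y)\,\ell_w(\pi_w).
\end{equation}
On a smooth model one may take for $\mathcal Y$ the closure of $Y$.

\paragraph{Places $w\mid p$.}
The fibre of the Poincar\'e biextension at the class of $Y$ is an extension
$\wt A$ of $A$ by $\mathbb G_m$ over $\OF_K$. Let $K'/K$ be finite. A divisor
$y$ of degree zero on $X_{K'}$, disjoint from $Y$, has a canonical lift
$\wt y\in\wt A(K')$, which is additive and Galois equivariant in $y$. It lies
in $\wt A(\OF_{K'})$ if the reductions of $Y$ and $y$ are disjoint \cite{MT}.

Put $\wt V=V_p(\wt A)\otimes L$, a crystalline extension of $V$ by $L(1)$,
and write $\kappa$ for Kummer maps. For $y$ rational over $K$, the mixed
extension of $Y$ and $y$ is the class $\kappa(\wt y)\in H^1(K,\wt V)$
\cite[\S10.3]{De}. The Hodge splitting and the unique Frobenius-equivariant
section of $D_{\mathrm{cris}}(\wt V)\to D_{\mathrm{cris}}(V)$ define
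$$
\spl:H^1_f(K,V)\xrightarrow{\ \log\ }\DdR(V)/\mathrm F^0\to\DdR(V)\to
\DdR(\wt V)\xrightarrow{\ \exp\ }H^1_f(K,\wt V).
$$
The class $\kappa(\wt y)-\spl\kappa(y)$ lies in the subspace
$H^1(K,L(1))=K^\times\wh\otimes L$, and
\begin{equation}\label{atp}
\langle Y,y\rangle_w=\ell_w\bigl(\kappa(\wt y)-\spl\kappa(y)\bigr).
\end{equation}

\subsection{The global height}

For $m\geq1$ let $k_i=\val_{\PP_i}(p^{m!})$, and put
\begin{align*}
\Delta_m&=\prod_i\bigl(\CC(\PP_i^{k_i+3})-\CC(\PP_i^{k_i+2})\bigr)\\
&=\prod_i\bigl(\T(\PP_i^{k_i+3})-3\,\T(\PP_i^{k_i+2})+3\,\T(\PP_i^{k_i+1})
-\T(\PP_i^{k_i})\bigr).
\end{align*}
From now on $Y=h_1Z$ and $Y_m=h_2\Delta_mZ$. Note that
$h_1=\CC(Q^2)-|Q|\,\CC(Q)$. So by Lemma \ref{normrel}, \emph{the points of
$Y$ have depth $1$ or $2$ at $Q$, while those of $Y_m$ have depth $0$ at
$Q$.} In particular the supports are disjoint.

Since $Q$ is trivial in the narrow class group, $\T(Q)$ preserves each
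geometric component of $X$. It multiplies degrees by $|Q|+1$, and does the
same to the Hodge class \cite[\S4]{Zh1}. This also holds for $Q'$. By
\eqref{h1h2}, $Y$ and $Y_m$ therefore have degree zero, and their classes are
$h_1z$ and $h_2\Delta_mz$.

\begin{prop}
The limit \eqref{A} holds.
\end{prop}

\begin{dem}
The class of $Y_m$ is $f$-isotypic, and $h_1h_2f=f$. So
$\langle Y,Y_m\rangle$ is $\langle z_f,z_f\rangle$ times the eigenvalue of
$\Delta_m$ on $f$. With $\alpha_i'=|\PP_i|/\alpha_i$, this eigenvalue is
$$
\prod_i\frac{\alpha_i^{k_i+1}(\alpha_i-1)^3-
(\alpha_i')^{k_i+1}(\alpha_i'-1)^3}{\alpha_i-\alpha_i'}.
$$
As $m\to\infty$ we have $\alpha_i^{k_i}\to1$ and $(\alpha_i')^{k_i}\to0$.
\end{dem}

\section{$p$-adic heights at non-split places}\label{nonsplit}

In the first two subsections $v_0$ is a non-split place, $w$ is the place
above it, and $f_w$ is the residue degree of $w/v_0$. The objects $B'$, $G'$
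and $\mm$ are those attached to $v_0$.

\subsection{Unfolding}

Write $B'=E\oplus Ej$, with $jx=\bar xj$. Call $\gamma=x+yj$
\textbf{regular} if $xy\neq0$, and then put
$$
\beta(\gamma)=\frac{\Nrd(yj)}{\Nrd\gamma},\qquad\text{so that}\qquad
\frac{\beta(\gamma)}{\beta(\gamma)-1}=j^2\,\N_{E/F}(y/x).
$$
The group $S\times S$ acts freely on the regular elements of $G'$. By
Hilbert's Theorem 90 and Hasse's norm theorem, $\gamma\mapsto\beta(\gamma)$
is a bijection from the set of orbits onto
$\{\beta\in\BB:\Sigma(\beta)=\{v_0\}\}$. Let $\gamma_\beta$ be a
representative of the orbit of $\beta$.

Restrict the sum in \eqref{inter} to regular $\gamma$. This defines a pairing
on all points $[g]$ with $g_{v_0}\in S_{v_0}$, distinct or not. A non-regular
$\gamma$ normalizes $S$, so it preserves the depth at $Q$. The new pairing
therefore agrees with the intersection number on two points of different
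depths at $Q$, and we may use it to compute $(Y\cdot Y_m)_w$. With
$h=h_1h_2\Delta_m$, bilinearity gives
\begin{align}
(Y\cdot Y_m)_w&=\iint_{(S\backslash\wh S)^2}\ \sum_{\gamma\text{ regular}}
(\mm\otimes h)(s^{-1}\gamma s')\,ds\,ds'\notag\\
&=\sum_{\Sigma(\beta)=\{v_0\}}\ \iint_{\wh S^2}
(\mm\otimes h)(s^{-1}\gamma_\beta s')\,ds\,ds'.\label{unfold}
\end{align}

\subsection{The local integrals}

Replace $h$ by $\T(I)$, for an admissible $I$. The last integral is then a
product of local integrals $O_v$, each of which is a sum over
$(S_v/S_v^0)^2$.

\begin{lem}\label{orbital}
We have $O_v=\Pi_v(1)$ for $v\neq v_0$, and
$f_w\,O_{v_0}=-2\,\Pi'_{v_0}(1)$.
\end{lem}

\begin{dem}
Write $\gamma$, $a$, $b$ for $\gamma_\beta$, $a_v$, $b_v$.

\emph{Case 1: $v$ is split.} We may take $E_v$ diagonal and
$R_v=\mat{\OF_v}{\OF_v}{N\OF_v}{\OF_v}$. For $\gamma=(x_{ij})$ we have
$1-\beta=x_{11}x_{22}/\det\gamma$ and $\beta=-x_{12}x_{21}/\det\gamma$.
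Consider the matrices with determinant of valuation $\val_v(I)$ that
represent some $s^{-1}\gamma s'$. The valuations $e_{ij}$ of their entries
satisfy
$$
e_{11}+e_{22}=a,\qquad e_{12}+(e_{21}-\val_vN)=b,
$$
and each integer solution comes from exactly one pair $(s,s')$. The matrix
lies in $R_v$ when the four summands are non-negative. Hence
$O_v=(a+1)_+(b+1)_+=\Pi_v(1)$.

\emph{Case 2: $v\neq v_0$ is non-split.} Here
$R_v=\End_{\OF_v}(\OF_{E,v})$. If $\iota$ is the conjugation of $E_v$ and
$\mathfrak d$ the relative different, then
$$
R_v=\{x+y\iota:\ y\in\mathfrak d^{-1},\ x+y\in\OF_{E,v}\},\qquad
\Nrd(x+y\iota)=x\bar x-y\bar y .
$$
Write $\gamma=x+y\iota$.

If $v$ is inert, then $S_v=S_v^0$. Scale $\gamma$ so that
$\min(\val x,\val y)=0$. Then $\min(a,b)=-\val\Nrd\gamma$, so
$O_v=\one_{a,b\geq0}$. This equals $\Pi_v(1)$ by \eqref{dich}, since $a+b$ is
even.

If $v$ is ramified, then $S_v/S_v^0=\{1,\varpi\}$, where $\varpi$ is a
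uniformizer with $\bar\varpi=-\varpi$. Multiplying $\gamma$ on the left by an
element of $E_v^\times$, assume that $\Nrd\gamma$ is a unit. Then $a$ and $b$
are the valuations of $x$ and $y$ in $E_v$. Only the pairs with $s=s'$
contribute, and they give the two elements $x\pm y\iota$. If $a,b\geq0$, both
lie in $R_v$. If $a=b<-1$, neither does. If $a=b=-1$, then
$(\varpi x)^2\equiv(\varpi y)^2\not\equiv0$ modulo $\varpi$, so exactly one
does. These values $2$, $0$, $1$ are those of $\Pi_v(1)$.

\emph{Case 3: $v=v_0$.} Write $\gamma=x+yj_v$.

If $v$ is inert, then $S_v=S_v^0$, $f_w=2$, and $a+b$ is odd. If $a$ is odd,
so is $\val\Nrd\gamma$, and both sides vanish. Otherwise $a=0$ and $b$ is
odd. Scaling $\gamma$ to a unit, we have $b=2\val_w(y)+1$, so $O_v=(b+1)/2$.
On the other side, $\Pi_v(t)=(1-t^{b+1})/(1+t)$ gives $-2\Pi_v'(1)=b+1$.

If $v$ is ramified, then $f_w=1$, and we may again assume that $\Nrd\gamma$
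is a unit. Then $O_v=\mm(x+yj_v)+\mm(x-yj_v)=2(b+1)$, while
$\Pi_v(t)=1-t^{b+1}$.
\end{dem}

\begin{rem}
The normalizations can be tested on the $j$-line, with $E=\Q(\sqrt{-7})$. For
the divisors $(\T(2)-2)Z$ and $Z$ the sum runs over $\beta=k/14$, $0<k<14$.
The lemma gives $\sum_\beta f_w\prod_vO_v=12,6,2,2$ at $v_0=3,5,7,13$. These
are twice the corresponding exponents in
$j(\sqrt{-7})-j(\frac{1+\sqrt{-7}}2)=2\cdot3^6\cdot5^3\cdot7\cdot13$, as they
should be over $E$.
\end{rem}

\subsection{Comparison with the analytic side}

\begin{prop}
The limit \eqref{B} holds.
\end{prop}

\begin{dem}
Define a linear form $\Psi$ on $\TT$ by the finite sums
$$
\Psi(\T(I))=\sum_{\beta\in\BB}c(\beta,I)\prod_{v\mid p}(a_v+1)_+(b_v+1)_+ .
$$
We have $\ell_w(\pi_w)=f_w\,\ell(v_0)$. So \eqref{away}, \eqref{unfold},
Lemma \ref{orbital} and \eqref{cbeta} give
$$
\sum_{w\text{ non-split}}\langle Y,Y_m\rangle_w=\Psi(h_1h_2\Delta_m)
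=\sum_Ic_I\,\Psi(\T(I)\Delta_m).
$$

The formula for $\Psi$ differs from \eqref{Phi} only in the factors at $p$.
Fix $\beta$ and $v\mid p$, and consider the factor at $v$ as a function of
$k=\val_v(I)\geq0$:
$$
r(k)=(k+\val_v(1-\beta)+1)_+\,(k+\val_v(\beta)+1)_+ .
$$
If $\beta\in\OF_v$, this is a polynomial of degree $2$. Otherwise it is
$\bigl((k+\val_v(1-\beta)+1)_+\bigr)^2$, and we have
$\sum_{j\geq0}(j+1)^2t^j=(1+t)/(1-t)^3$. In both cases
$$
r(k+3)-3r(k+2)+3r(k+1)-r(k)=
\one_{k+2+\val_v(1-\beta)=0}+\one_{k+3+\val_v(1-\beta)=0}.
$$
Hence, for $I$ prime to $p$,
$$
\Psi(\T(I)\Delta_m)=\sum_{M\mid\PP}\Phi(I\,\PP^2M\,p^{m!}).
$$
Now apply Proposition \ref{derivative}, and note that
$\sum_{M\mid\PP}\alpha(\PP^2M)=\prod_i\alpha_i^2(\alpha_i+1)$.
\end{dem}

It remains to prove \eqref{C}.

\section{$p$-adic heights at split places}

In this section $w$ lies above a split place $v$, and $K=E_w$. We identify
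$K^\times$ with $S_v$.

\subsection{Local norms in the ring class tower}

Fix a prime $P\mid p$ of $F$, taking $P=v$ if $v\mid p$. For $k\geq1$ let
$\wh S^0_k\subset\wh S^0$ be the subgroup of elements whose component at $P$
lies in $1+P^k$. Let $H_k/E$ be the ring class field with Galois group
$\wh S/S\wh S^0_k$, and $K_k$ its completion at a place above $w$.

\begin{lem}\label{tower}
\begin{enumerate}
\item If $v\nmid p$, the residue degree of $K_k/K$ tends to $0$ in $\Z_p$.
\item If $v\mid p$, the residue degree of $K_k/K$ divides a fixed integer,
and $\ell_w(\N_{K_k/K}\OF_{K_k}^\times)\subset\ell_w(1+P^k\OF_K)$.
\end{enumerate}
\end{lem}

\begin{dem}
By class field theory the norm group of $K_k$ is $S_v\cap S\wh S^0_k$. A
generator of a power of the prime $w$ gives an element $\tau\in S$ that has
valuation $d>0$ at $v$ and lies in $S^0_{v'}$ for all $v'\neq v$.

1. Let $d_k$ be the residue degree. There is a norm of valuation $d_k$; write
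it as $\tau's$, with $\tau'\in S$ and $s\in\wh S^0_k$. Then
$\tau'_P\in1+P^k$, and $\tau'^d\tau^{-d_k}$ lies in the group $S\cap\wh S^0$
of order $u$. So $\tau_P^{ud_k}\in1+P^k$. Since $\tau_P$ is a unit of
infinite order, $d_k\to0$ in $\Z_p$.

2. The element $\tau_v$ is a norm for every $k$, so the residue degree
divides $d$. A unit that is a norm lies in $(S\cap\wh S^0)(1+P^k\OF_K)$, and
$\ell_w$ kills the finite group $S\cap\wh S^0$.
\end{dem}

\subsection{Heights of traces at places above $p$}

Let $w\mid p$. We use the notation of subsection \ref{heights} for the
integral divisor $uY$. We need the following facts from
\cite[3.8--3.11]{BK}, valid over any finite extension $K'$ of $K$.
\begin{itemize}
\item For $W$ crystalline,
$\dim H^1_f(K',W)=\dim\DdR(W)/\mathrm F^0+\dim H^0(K',W)$, and
$H^1_f(K',W^*(1))$ is the annihilator of $H^1_f(K',W)$.
\item $H^1_f(K',L(1))=\OF_{K'}^\times\wh\otimes L$.
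\item The Kummer classes of points of a formal group of finite height lie in
$H^1_f$. Hence so do those of $A(K')$ and $\wt A(\OF_{K'})$, in which the
points of the formal groups have finite index.
\end{itemize}
Since $\theta$ is not a root of unity, the first fact gives
\begin{equation}\label{BK}
H^1_f(K',V^-)=0,\qquad H^1_f(K',V^+)=H^1(K',V^+).
\end{equation}

\begin{prop}\label{bounded}
For each $d\geq1$ there is a constant $C$ with the following property. Let
$K'/K$ be finite, of residue degree dividing $d$. Let $y$ be an integral
divisor of degree zero on $X_{K'}$, supported on CM points of depth $0$ at
$Q$. Then
$$
\langle uY,\tr_{K'/K}ey\rangle_w\in
p^{-C}\OF_L\cdot\ell_w(\N_{K'/K}\OF_{K'}^\times).
$$
\end{prop}

\begin{dem}
The pull-back of $\wt V$ to $V^+$ is a crystalline extension of $V^+$ by
$L(1)$. Its class lies in $H^1_f(K,V^-)=0$, so there is an equivariant lift
$\rho:V^+\to\wt V$. For weight reasons, $\rho$ induces the Frobenius section
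on $D_{\mathrm{cris}}(V^+)$. By our choice of Hodge splitting,
$\spl$ is therefore given by $\rho_*$ on classes coming from $H^1(K,V^+)$.

Let $\Lambda_2$ be the image of $\wt\Lambda=T_p(\wt A)\otimes\OF_L$ in
$\wt V/\rho V^+$. It fits into an exact sequence of lattices
$$
0\to\Lambda_1\to\Lambda_2\to\Lambda_3\to0,\qquad
\Lambda_1\subset L(1),\quad\Lambda_3\subset V/V^+=V^-\oplus V'.
$$
Put $\Lambda^-=\Lambda_3\cap V^-$, and let $e'$ be a non-zero multiple of $e$
with coefficients in $\OF_L$. None of this depends on $K'$ or $y$.

The divisor $e'y$ is an $\OF_L$-linear combination of divisors $\T(I)y$ of
degree zero, supported in depth $0$ at $Q$. By Proposition
\ref{reduction}(1), their reductions avoid that of $Y$. So their lifts are
integral points of $\wt A$, and by linearity we get a class
$\wt c=\kappa(\wt{e'y})\in H^1(K',\wt\Lambda)$ whose image lies in
$H^1_f(K',\wt V)$.

The image of $\wt c$ in $H^1(K',\Lambda_3)$ is that of $e'\kappa(y)$. It thus
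comes from a class in $H^1(K',\Lambda^-)$, which is torsion by \eqref{BK}.
The torsion subgroup of $H^1(K',\Lambda^-)$ is $H^0(K',V^-/\Lambda^-)$, and
it is killed by $\theta^d-1\neq0$. Hence the image of $(\theta^d-1)\wt c$ in
$H^1(K',\Lambda_2)$ comes from $H^1(K',\Lambda_1)$. In $H^1(K',\wt V)$ we can
therefore write
$$
\wt c=\rho_*c^++c,\qquad c^+\in H^1(K',V^+),\quad
c\in p^{-C}\,(K'^\times\wh\otimes\OF_L),
$$
with $C$ depending only on $\Lambda_1$ and $\theta^d-1$.

Both $\wt c$ and $\rho_*c^+$ are crystalline, the latter by \eqref{BK}. The
extension of $L$ by $L(1)$ defined by $c$ is a subrepresentation of the one
defined by $\wt c-\rho_*c^+$, so it is crystalline too. Thus $c$ has
valuation zero, that is, $c\in p^{-C}(\OF_{K'}^\times\wh\otimes\OF_L)$.

Finally take the corestriction to $K$. The first term becomes
$\spl\kappa(\tr_{K'/K}e'y)$. So \eqref{atp} gives
$\langle uY,\tr_{K'/K}e'y\rangle_w=\ell_w(\N_{K'/K}c)$.
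\end{dem}

\subsection{Application to the two divisors}

\begin{prop}
The limit \eqref{C} holds.
\end{prop}

\begin{dem}
If $v\nmid NQp$, then $Y$ and $Y_m$ have disjoint reductions by Proposition
\ref{reduction}(1), because their depths at $Q$ differ. So
$\langle Y,Y_m\rangle_w=0$. Finitely many split places remain, and it
suffices to show that $\langle Y,Y_m\rangle_w\to0$ for each of them.

Let $k=\val_P(p^{m!})$. The divisor $u\Delta_mZ$ is integral and
$E$-rational. By Lemma \ref{normrel} its points have depth at least $k$ at
$P$. Their stabilizers in $\wh S$ are thus contained in $S\wh S^0_k$, and
their fields of definition over $K$ contain $K_k$. So $u\Delta_mZ$ is the
trace of an integral divisor on $X_{K_k}$ made of some of the same points.
Applying $\T(Q')-|Q'|-1$, we obtain
$$
Y_m=\lambda u^{-1}\tr_{K_k/K}\,ey_m,
$$
where $y_m$ is an integral divisor of degree zero on $X_{K_k}$, supported on
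CM points of depth $0$ at $Q$.

Suppose that $v\mid NQ$. Fix a regular model and an extension $\mathcal Y$ as
in \eqref{away}. The intersection number of an integral divisor on the model
with the closure of a trace from $K_k$ is divisible by the residue degree of
$K_k/K$. The denominators of $\mathcal Y$ and of $e$ do not depend on $m$. So
$\langle Y,Y_m\rangle_w\to0$ by Lemma \ref{tower}(1).

Suppose that $v\mid p$. By Proposition \ref{bounded} and Lemma
\ref{tower}(2), $\langle Y,Y_m\rangle_w$ lies in
$p^{-C}\OF_L\cdot\ell_w(1+P^k\OF_K)$ for a constant $C$ independent of $m$.
This tends to $0$ because $\ell_w$ is continuous.
\end{dem}

The left side of \eqref{A} is the sum of the left sides of \eqref{B} and
\eqref{C}. Passing to the limit and dividing by
$\prod_i\alpha_i^2(\alpha_i+1)$, we obtain Theorem \ref{main}.

\end{document}
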